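\documentclass[fleqn,reqno,11pt,a4paper]{amsart}

\usepackage[a4paper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Stability of flat power-law films]{A short proof of global existence and stability for the doubly degenerate power-law thin-film equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jansen, Lienstromberg and Nik proved that the power-law thin-film equation has a global positive weak solution whenever the initial film is close to a flat one in $H^1(\Omega)$. The solution becomes flat in finite time if the fluid is shear-thickening, and it flattens at a polynomial or an exponential rate if the fluid is shear-thinning or Newtonian, respectively. We give a short and self-contained proof of this theorem. Positivity and decay are read off from the cosine Galerkin approximation of the unmodified equation. We then take one weak limit on the whole time axis and identify the flux by the case of equality in Young's inequality. No regularisation, parabolic theory, compactness lemma of Aubin--Lions type or continuation of weak solutions is needed. As by-products, we prove that positive weak solutions are unique and recover exponential stability for Ellis fluids.
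\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}

\subsection{Aim of the paper}
The height $u=u(t,x)$ of a thin film of a \textbf{power-law fluid}, moved by surface tension over a flat bottom without slip, is governed by
\begin{equation}\label{eq:PDE}
\begin{cases}
u_t+\bigl(u^{\alpha+2}|u_{xxx}|^{\alpha-1}u_{xxx}\bigr)_x=0, & t>0,\ x\in\Omega,\\
u_x=u_{xxx}=0, & t>0,\ x\in\partial\Omega,\\
u(0,x)=u_0(x), & x\in\Omega,
\end{cases}
\end{equation}
where $\Omega=(0,L)$. The flow-behaviour exponent $\alpha>0$ distinguishes shear-thickening ($\alpha<1$), Newtonian ($\alpha=1$) and shear-thinning ($\alpha>1$) fluids. Smooth positive solutions conserve their mean $\bar u=\frac1L\int_\Omega u\,dx$ and satisfy $\frac{d}{dt}E[u]=-D[u]$, with the \textbf{energy} and the \textbf{dissipation}
\begin{equation*}
E[u]=\frac12\int_\Omega|u_x|^2\,dx,
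\qquad
D[u]=\int_\Omega|u|^{\alpha+2}|u_{xxx}|^{\alpha+1}\,dx.
\end{equation*}
Near a flat film this identity leads quickly to decay rates. The real work lies in constructing a solution, since for $\alpha\neq1$ the equation degenerates or becomes singular wherever $u_{xxx}=0$. Our aim is to do this work by elementary means, in one argument for all $\alpha>0$.

\subsection{Main result of the paper -- Global existence and stability of flat films}
We prove the main theorem of Jansen, Lienstromberg and Nik \cite[Section 1.2]{JLN} in the following form. Their notion of weak solution is recalled in Definition \ref{def:weak}.

\begin{theorem}[Global existence and stability]\label{thm:main}
Let $\alpha>0$, $m>0$ and $0<\eps\le m/(2\sqrt L)$. For every $u_0\in H^1(\Omega)$ with $\bar u_0=m$ and $\|u_0-\bar u_0\|_{H^1(\Omega)}\le\eps$, problem \eqref{eq:PDE} has a global weak solution $u$ with $m/2\le u\le 3m/2$ and
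\begin{equation*}
u\in C\bigl([0,\infty);H^1(\Omega)\bigr),\quad
u-\bar u_0\in L_{\alpha+1}\bigl((0,\infty);W^3_{\alpha+1,B}(\Omega)\bigr),\quad
u_t\in L_{\frac{\alpha+1}{\alpha}}\bigl((0,\infty);(W^1_{\alpha+1}(\Omega))'\bigr).
\end{equation*}
In particular, $u_x=0$ on $\partial\Omega$ for almost every $t$. The solution conserves its mean and satisfies
\begin{equation}\label{eq:EDI}
E[u(t)]+\int_0^tD[u(s)]\,ds=E[u_0],\quad t\ge0.
\end{equation}
Moreover, there are $C,c>0$, depending only on $\alpha$, $L$ and $m$, such that the following holds.
\begin{itemize}
\item[(i)] If $0<\alpha<1$, then $u(t)\to\bar u_0$ in $H^1(\Omega)$ as $t\to t^\ast:=\eps^{1-\alpha}/c$, and $u(t)\equiv\bar u_0$ for $t\ge t^\ast$.
\item[(ii)] If $\alpha>1$, then $\|u(t)-\bar u_0\|_{H^1(\Omega)}\le C\eps\,\bigl(1+c\,\eps^{\alpha-1}t\bigr)^{-\frac1{\alpha-1}}$ for all $t\ge0$.
\item[(iii)] If $\alpha=1$, then $\|u(t)-\bar u_0\|_{H^1(\Omega)}\le C\eps\,e^{-ct}$ for all $t\ge0$.
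\end{itemize}
\end{theorem}

\begin{remark}
The statement spells out two conventions of \cite{JLN}. There, both constants in (ii) are written as a generic $C$. Also, $\eps$ depends there on the height $\bar u_0$ of the flat film, as it does here: the proof of \cite[Theorem 6.1]{JLN} chooses it so that $CE[u_0]^{1/2}\le\bar u_0/2$. In view of the scaling $u\mapsto\lambda u(\lambda^{2\alpha+1}t,x)$, an $\eps$ independent of $\bar u_0$ would mean global positivity without any smallness condition. That is a different problem, treated neither in \cite{JLN} nor here; for $\alpha=1$ see the computer-assisted work \cite{HJ}.
\end{remark}

Part (iii) goes back to \cite{BBD,BP}, and the counterparts of (i) and (ii) in the Taylor--Couette geometry are due to \cite{LPV} and \cite{LV}. We know of three constructions of weak solutions to \eqref{eq:PDE} with $\alpha\ne1$. For $\alpha>1$, Ansini and Giacomelli \cite{AG} combine a Galerkin scheme with a two-step regularisation. In \cite{JLN} the nonlinearity and the initial value are smoothed, and the smoothed problem is solved by analytic semigroup theory in fractional Sobolev spaces. The Aubin--Lions--Simon theorem and Minty's trick then give a local solution, which is continued in time. Zhao and Guo \cite{ZG} follow the same route for a forced equation. Finally, Gladbach, Jansen and Lienstromberg \cite{GJL} add a singular potential, pass to the limit in a minimising-movement scheme, and remove the potential by a localised Minty argument. They also recover the decay rates. The constructions of \cite{AG,GJL} allow for large data and for films that touch the bottom, which ours does not.

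The proof below reverses the order of \cite{JLN}: the long-time behaviour comes first and existence second. The Galerkin approximations of \eqref{eq:PDE} itself obey the exact energy identity. Hence they are global, stay away from zero and decay at the asserted rates, so that nothing has to be regularised or continued. Their weak limit loses all of its energy $E[u_0]$, whereas no approximation dissipates more than $E[u_0]$. This forces equality in Young's inequality, and that equality is the constitutive law for the flux. Besides basic integration theory and Hilbert space facts, we use Peano's existence theorem, weak compactness in reflexive spaces and Fej\'er's theorem.

The simplification lies in this arrangement, and the individual ideas have earlier sources. Trigonometric Galerkin schemes are common for thin-film problems, see for instance \cite{Mat} and, for positive Newtonian films, \cite[Section 3.3]{NSF}. The differential inequality for the energy is that of \cite{LPV,LV,JLN}, and its elementary derivation under an explicit smallness condition is as in \cite{ZG}. Recognising solutions by equality in Young's inequality is De Giorgi's energy-dissipation principle, see \cite{AGS}, which was applied to \eqref{eq:PDE} in \cite{GJL}. Lemma \ref{lem:balance} is an instance of the classical chain rule for evolution equations, cf.\ \cite{Lions}; we prove it directly.

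\subsection{Outline of the paper}
Section \ref{sec:framework} fixes the notation and provides an energy balance for the linear continuity equation. In Section \ref{sec:Galerkin} we estimate the Galerkin approximations, and in Section \ref{sec:proof} we complete the proof of Theorem \ref{thm:main}.

The last two sections are supplements. Section \ref{sec:uniqueness} shows that positive weak solutions are unique, and Section \ref{sec:Ellis} carries the proof over to Ellis fluids.

%=====================================================================
\section{Functional Framework}\label{sec:framework}

We write $\|\cdot\|_r$ for the norm of $L_r(\Omega)$ and set
\begin{equation*}
p=\alpha+1,\qquad q=\frac{\alpha+1}{\alpha},\qquad \psi(s)=|s|^{\alpha}\operatorname{sign}s,\qquad
W^3_{p,B}(\Omega)=\bigl\{v\in W^3_p(\Omega);\ v_x=0\text{ on }\partial\Omega\bigr\}.
\end{equation*}
Thus $1/p+1/q=1$. The space called $W^1_{p,B}(\Omega)$ in \cite{JLN} is all of $W^1_p(\Omega)$.

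\begin{definition}[{\cite[Definition 3.1]{JLN}}]\label{def:weak}
We call $u\in C([0,T];H^1(\Omega))\cap L_p((0,T);W^3_{p,B}(\Omega))$ a weak solution to \eqref{eq:PDE} on $[0,T]$ if $u(0)=u_0$, $u_t\in L_q((0,T);(W^1_p(\Omega))')$ and
\begin{equation*}
\int_0^T\langle u_t,\phi\rangle\,dt=\int_0^T\!\!\int_\Omega u^{\alpha+2}\psi(u_{xxx})\,\phi_x\,dx\,dt,
\quad\phi\in L_p\bigl((0,T);W^1_p(\Omega)\bigr).
\end{equation*}
A global weak solution is a weak solution on $[0,T]$ for every $T>0$.
\end{definition}

\noindent\textbf{Poincar\'e inequalities.}
A function $w\in W^1_1(\Omega)$ with a zero in $\bar\Omega$ satisfies $\|w\|_\infty\le\|w_x\|_1$. Since $v-\bar v$ has a zero,
\begin{equation}\label{eq:P1}
\|v-\bar v\|_\infty\le\sqrt L\,\|v_x\|_2,
\qquad
\|v-\bar v\|_{H^1(\Omega)}\le\sqrt{1+L^2}\,\|v_x\|_2,
\qquad v\in H^1(\Omega).
\end{equation}
If $v\in W^3_{p,B}(\Omega)$, then $v_x$ vanishes at both end points, and $v_{xx}$ has a zero by Rolle's theorem. Hence there is $K=K(p,L)$ with
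\begin{equation}\label{eq:P3}
\|v_x\|_2+\|v-\bar v\|_{W^3_p(\Omega)}\le K\|v_{xxx}\|_p,
\qquad v\in W^3_{p,B}(\Omega).
\end{equation}

\noindent\textbf{Cosine series.}
Let $V_n$ be the span of $\cos(k\pi x/L)$, $0\le k\le n$, and let $V=\bigcup_nV_n$. Since $V$ is dense in $L_2(\Omega)$, we have:
\begin{itemize}
\item[(W)] If $(v_n)$ is bounded in $H^1(\Omega)$ and $\int_\Omega v_n\phi\,dx$ converges for each $\phi\in V$, then $(v_n)$ converges weakly in $H^1(\Omega)$, and therefore pointwise on $\bar\Omega$.
\end{itemize}
Let $P_n$ and $S_n$ denote the $n$-th partial sums of the cosine and the sine series on $\Omega$, with $S_0=0$. Integration by parts gives
\begin{equation}\label{eq:commute}
(P_nv)_x=S_nv_x\quad\text{for }v\in W^1_1(\Omega),
\qquad
(P_nv)_{xxx}=S_nv_{xxx}\quad\text{for }v\in W^3_{p,B}(\Omega).
\end{equation}
In particular, $E[P_nv]\nearrow E[v]$ for $v\in H^1(\Omega)$, by Parseval's identity. Fej\'er's theorem \cite[Section I.2]{Kat}, applied to odd $2L$-periodic extensions, states that the means $F_N=\frac1N\sum_{n=0}^{N-1}S_n$ satisfy
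\begin{equation}\label{eq:Fejer}
\|F_Nw\|_p\le\|w\|_p
\quad\text{and}\quad
\lim_{N\to\infty}\|F_Nw-w\|_p=0,
\qquad w\in L_p(\Omega).
\end{equation}
Taking $w=\phi_x$, we see that $V$ is dense in $W^1_p(\Omega)$.

The following lemma concerns the equation $v_t+j_x=0$, with no relation assumed between $v$ and the flux $j$.

\begin{lemma}[Energy balance]\label{lem:balance}
Let $j\in L_q((0,T)\times\Omega)$. Suppose that $v\colon[0,T]\to H^1(\Omega)$ belongs to $L_p((0,T);W^3_{p,B}(\Omega))$ and satisfies
\begin{equation}\label{eq:continuity}
\int_\Omega\bigl(v(t)-v(0)\bigr)\phi\,dx=\int_0^t\!\!\int_\Omega j\,\phi_x\,dx\,ds,
\quad 0\le t\le T,\ \phi\in V.
\end{equation}
Then
\begin{equation}\label{eq:balance}
E[v(t)]+\int_0^t\!\!\int_\Omega j\,v_{xxx}\,dx\,ds=E[v(0)],\quad 0\le t\le T.
\end{equation}
Moreover, $v\in C([0,T];H^1(\Omega))$, and $v_t\in L_q((0,T);(W^1_p(\Omega))')$ is given by $\langle v_t,\phi\rangle=\int_\Omega j\,\phi_x\,dx$.
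\end{lemma}

\begin{proof}
By \eqref{eq:continuity}, the curve $P_nv$ in $V_n$ is absolutely continuous, and for almost every $t$ we have $\int_\Omega(P_nv)_t\,\phi\,dx=\int_\Omega j\,\phi_x\,dx$ for all $\phi\in V_n$. Choosing $\phi=-(P_nv)_{xx}$, using \eqref{eq:commute} and integrating in time, we find
\begin{equation*}
E[P_nv(t)]+\int_0^t\!\!\int_\Omega j\,S_nv_{xxx}\,dx\,ds=E[P_nv(0)].
\end{equation*}
Averaging over $0\le n<N$ replaces $S_n$ by $F_N$. As $N\to\infty$, we obtain \eqref{eq:balance} from \eqref{eq:Fejer} and dominated convergence in time, with majorant $\|j\|_q\|v_{xxx}\|_p$.

By \eqref{eq:balance}, the norm $\|v_x(t)\|_2$ is continuous in $t$. By \eqref{eq:continuity}, the mean of $v(t)$ is constant and $\int_\Omega v(t)\phi\,dx$ is continuous for each $\phi\in V$. So $v$ is weakly continuous in $H^1(\Omega)$ by (W), and the continuity of the norm makes it strongly continuous. Finally, \eqref{eq:continuity} extends by density to all $\phi\in W^1_p(\Omega)$, which is the assertion on $v_t$.
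\end{proof}

%=====================================================================
\section{Galerkin Approximation and Differential Inequality for the Energy}\label{sec:Galerkin}

Let $m$, $\eps$ and $u_0$ be as in Theorem \ref{thm:main}. For $n\ge1$ we look for $u_n(t)\in V_n$ with $u_n(0)=P_nu_0$ and
\begin{equation}\label{eq:Galerkin}
\int_\Omega\partial_tu_n\,\phi\,dx=\int_\Omega j_n\,\phi_x\,dx\quad\text{for all }\phi\in V_n,
\qquad\text{where}\quad j_n=|u_n|^{\alpha+2}\psi(\partial_x^3u_n).
\end{equation}
We put $\kappa=(m/2)^{\alpha+2}K^{-p}$ and let $Y$ be the non-negative solution to $Y'=-\kappa Y^\alpha$, $Y(0)=\eps$, that is,
\begin{equation}\label{eq:Y}
Y(t)=
\begin{cases}
\bigl(\eps^{1-\alpha}-(1-\alpha)\kappa t\bigr)_+^{\frac1{1-\alpha}}, & 0<\alpha<1,\\[0.5ex]
\eps\,e^{-\kappa t}, & \alpha=1,\\[0.5ex]
\eps\,\bigl(1+(\alpha-1)\kappa\,\eps^{\alpha-1}t\bigr)^{-\frac1{\alpha-1}}, & \alpha>1.
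\end{cases}
\end{equation}

\begin{lemma}[Uniform bounds]\label{lem:Galerkin}
Problem \eqref{eq:Galerkin} has a solution $u_n\in C^1([0,\infty);V_n)$. It satisfies
\begin{equation}\label{eq:bounds}
\bar u_n(t)=m,\qquad \frac m2\le u_n(t)\le\frac{3m}2,\qquad \|\partial_xu_n(t)\|_2\le Y(t),\qquad t\ge0,
\end{equation}
and
\begin{equation}\label{eq:dissipation}
\int_0^\infty D[u_n(t)]\,dt\le E[u_0].
\end{equation}
\end{lemma}

\begin{proof}
Problem \eqref{eq:Galerkin} is an ordinary differential equation in $V_n$ with a continuous right-hand side, so Peano's theorem provides a solution on a maximal time interval. The test functions $1$ and $-\partial_x^2u_n$ lie in $V_n$ and give
\begin{equation*}
\bar u_n(t)=m,\qquad \frac{d}{dt}E[u_n]=-D[u_n].
\end{equation*}
Thus $y=\|\partial_xu_n\|_2$ is non-increasing, with $y(0)\le\eps$, and \eqref{eq:P1} yields $|u_n-m|\le\sqrt L\,\eps\le m/2$. Being bounded, the solution is global, and \eqref{eq:dissipation} follows from $E[P_nu_0]\le E[u_0]$. As long as $y>0$, we infer from \eqref{eq:P3} that
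\begin{equation*}
yy'=-D[u_n]\le-(m/2)^{\alpha+2}\|\partial_x^3u_n\|_p^p\le-\kappa y^{\alpha+1}.
\end{equation*}
So either $y(t)=0$ or $\int_{y(t)}^\eps s^{-\alpha}\,ds\ge\kappa t$. In both cases $y(t)\le Y(t)$.
\end{proof}

%=====================================================================
\section{Power-Law Fluids -- Global Existence and Convergence to Steady States}\label{sec:proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $Q=(0,\infty)\times\Omega$.

\smallskip
\noindent\textbf{(i) The weak limit.}
By Lemma \ref{lem:Galerkin}, the sequence $(\partial_x^3u_n)$ is bounded in $L_p(Q)$. Hence $(j_n)$ is bounded in $L_q(Q)$ and, by \eqref{eq:P3}, $(u_n-m)$ is bounded in $L_p((0,\infty);W^3_{p,B}(\Omega))$. We pass to a subsequence along which both converge weakly, and we call $j$ the limit of $(j_n)$. For $t\ge0$, $\phi\in V$ and large $n$, integration of \eqref{eq:Galerkin} gives
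\begin{equation*}
\int_\Omega\bigl(u_n(t)-u_0\bigr)\phi\,dx=\int_0^t\!\!\int_\Omega j_n\,\phi_x\,dx\,ds
\longrightarrow\int_0^t\!\!\int_\Omega j\,\phi_x\,dx\,ds.
\end{equation*}
By (W), for every $t\ge0$ the sequence $(u_n(t))$ converges weakly in $H^1(\Omega)$ and pointwise to some $u(t)$. The function $u$ satisfies $u(0)=u_0$ and \eqref{eq:continuity}, and it inherits \eqref{eq:bounds}. By bounded convergence, $u-m$ coincides with the weak limit of $(u_n-m)$ in $L_p((0,\infty);W^3_{p,B}(\Omega))$.

Therefore Lemma \ref{lem:balance} applies to $u$ for every $T>0$. As $j\in L_q(Q)$, it gives all the regularity claimed in the theorem. Since $E[u(t)]\le\frac12Y(t)^2\to0$, letting $t\to\infty$ in \eqref{eq:balance} yields
\begin{equation}\label{eq:total}
\iint_Qj\,u_{xxx}\,dx\,dt=E[u_0].
\end{equation}

\noindent\textbf{(ii) Identification of the flux.}
Put $a_n=u_n^{(\alpha+2)/p}$ and $a=u^{(\alpha+2)/p}$. The functions $a_n^{\pm1}$ are uniformly bounded and converge pointwise to $a^{\pm1}$. By dominated convergence, their products with a fixed function in $L_q(Q)$ or $L_p(Q)$ converge strongly in that space. Consequently,
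\begin{equation*}
f_n:=a_n\,\partial_x^3u_n\rightharpoonup f:=a\,u_{xxx}\quad\text{in }L_p(Q),
\qquad
g_n:=\frac{j_n}{a_n}\rightharpoonup g:=\frac ja\quad\text{in }L_q(Q).
\end{equation*}
Now $g_n=\psi(f_n)$, so that $|g_n|^q=|f_n|^p=u_n^{\alpha+2}|\partial_x^3u_n|^{\alpha+1}$. By \eqref{eq:dissipation} and weak lower semicontinuity of the norms, both $\iint_Q|f|^p$ and $\iint_Q|g|^q$ are at most $E[u_0]$. On the other hand, $\iint_Qfg=E[u_0]$ by \eqref{eq:total}. Hence
\begin{equation}\label{eq:Young}
\iint_Q\Bigl(\frac{|f|^p}{p}+\frac{|g|^q}{q}-fg\Bigr)\,dx\,dt\le0.
\end{equation}
By Young's inequality the integrand is non-negative, and it vanishes only where $g=\psi(f)$. We conclude that
\begin{equation*}
j=a\,\psi(a\,u_{xxx})=u^{\alpha+2}\psi(u_{xxx})\quad\text{almost everywhere in }Q.
\end{equation*}
With this flux, the formula for $u_t$ in Lemma \ref{lem:balance} is the weak formulation of \eqref{eq:PDE}, and \eqref{eq:balance} is \eqref{eq:EDI}.

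\smallskip
\noindent\textbf{(iii) Long-time behaviour.}
Since $u$ satisfies \eqref{eq:bounds}, inequality \eqref{eq:P1} gives
\begin{equation*}
\|u(t)-\bar u_0\|_{H^1(\Omega)}\le\sqrt{1+L^2}\;Y(t),\quad t\ge0.
\end{equation*}
In view of \eqref{eq:Y}, this proves the three decay statements with $C=\sqrt{1+L^2}$, where $c=|\alpha-1|\kappa$ for $\alpha\ne1$ and $c=\kappa$ for $\alpha=1$.
\end{proof}

%=====================================================================
\section{Uniqueness of Positive Weak Solutions}\label{sec:uniqueness}

In \cite[Remark 3.4]{JLN}, positive weak solutions are treated as non-unique. In fact, Lemma \ref{lem:balance} also yields uniqueness. We use a Gronwall argument, as is done in \cite{BF} for Newtonian films and in \cite{LM} for strong solutions with the Ellis law. The degeneracy in $u_{xxx}$ is handled by inequality \eqref{eq:onesided} below.

\begin{proposition}[Uniqueness]
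Let $\alpha>0$. Two weak solutions $u$ and $v$ to \eqref{eq:PDE} with the same initial value that are positive on $[0,T]\times\bar\Omega$ coincide there.
\end{proposition}

\begin{proof}
For $a,b>0$ and $y,z\in\R$ we claim that, with $\theta=(b/a)^{1/\alpha}$,
\begin{equation}\label{eq:onesided}
-\bigl(a\psi(y)-b\psi(z)\bigr)(y-z)\le|a-b|\,|\theta-1|\,|z|^p.
\end{equation}
Indeed, $a\psi(y)-b\psi(z)=a(\psi(y)-\psi(\theta z))$ has the sign of $y-\theta z$. So the left-hand side can be positive only if $y$ lies between $z$ and $\theta z$. In that case $|y-z|\le|\theta-1||z|$ and $|a\psi(y)-b\psi(z)|\le a|\psi(z)-\psi(\theta z)|=|a-b||z|^\alpha$.

Testing with $\mathbf 1_{(0,t)}\phi$ shows that $w=u-v$ has mean zero and satisfies \eqref{eq:continuity}, where $j$ is the difference of the two fluxes. We combine \eqref{eq:balance} with \eqref{eq:onesided} for $a=u^{\alpha+2}$ and $b=v^{\alpha+2}$. Since $u$ and $v$ take values in a compact subset of $(0,\infty)$, we have $|a-b||\theta-1|\le Mw^2$ for some constant $M$. By \eqref{eq:P1},
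\begin{equation*}
E[w(t)]\le M\int_0^t\|v_{xxx}\|_p^p\,\|w\|_\infty^2\,ds\le2LM\int_0^t\|v_{xxx}\|_p^p\,E[w]\,ds.
\end{equation*}
As $\|v_{xxx}\|_p^p$ is integrable over $(0,T)$, Gronwall's lemma gives $w=0$.
\end{proof}

%=====================================================================
\section{Ellis Fluids -- Global Existence and Exponential Stability}\label{sec:Ellis}

For an \textbf{Ellis fluid} with exponent $\alpha>1$, the flux in \eqref{eq:PDE} and in Definition \ref{def:weak} is replaced by
\begin{equation*}
u^3\bigl(1+|uu_{xxx}|^{\alpha-1}\bigr)u_{xxx}=u^3u_{xxx}+u^{\alpha+2}\psi(u_{xxx}).
\end{equation*}
This is the sum of two power-law fluxes. Our proof therefore also gives the stability result of \cite[Theorem 7.5]{JLN}.

\begin{theorem}[Global existence and exponential stability]
Let $\alpha>1$, and let $m$, $\eps$ and $u_0$ be as in Theorem \ref{thm:main}. Then the Ellis problem has a global weak solution $u\ge m/2$ with $\|u(t)-\bar u_0\|_{H^1(\Omega)}\le C\eps\,e^{-ct}$ for all $t\ge0$, where $C,c>0$ depend only on $L$ and $m$.
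\end{theorem}

\begin{proof}
We mark the objects that belong to the power law with exponent $\beta\in\{1,\alpha\}$ by a superscript $(\beta)$, and we solve \eqref{eq:Galerkin} with $j_n=j_n^{(1)}+j_n^{(\alpha)}$. The proof of Lemma \ref{lem:Galerkin} gives \eqref{eq:dissipation} for $D=D^{(1)}+D^{(\alpha)}$. Since $D\ge D^{(1)}$, it also gives \eqref{eq:bounds} with the exponential $Y^{(1)}$.

In step (i) of Section \ref{sec:proof} we take weak limits for both exponents. As $q<2$, the flux $j=j^{(1)}+j^{(\alpha)}$ lies in $L_q((0,T)\times\Omega)$ for every $T$, so Lemma \ref{lem:balance} applies. Both products $j^{(\beta)}u_{xxx}$ are integrable over $Q$, and \eqref{eq:total} follows. In step (ii), lower semicontinuity and \eqref{eq:total} show that the integrals \eqref{eq:Young} for $\beta=1$ and $\beta=\alpha$ have a sum of at most
\begin{equation*}
\liminf_{n\to\infty}\int_0^\infty\bigl(D^{(1)}[u_n]+D^{(\alpha)}[u_n]\bigr)\,dt-E[u_0]\le0.
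\end{equation*}
Both integrands are non-negative and hence vanish almost everywhere, which identifies $j^{(1)}$ and $j^{(\alpha)}$. Step (iii) with $Y^{(1)}$ gives the decay.
\end{proof}

%=====================================================================
\end{document}
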